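\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\D{{\mathfrak D}}
\def\V{{\mathcal V}}
\def\G{{\mathcal G}}
\def\Oc{{\mathcal O}}

\begin{document}

\title{Exotic Projective Structures on Hyperbolic Coxeter 3-Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact hyperbolic Coxeter 3-orbifold has only one hyperbolic structure, but it may carry many convex real projective structures. For the classes where the space of these structures has been determined, it is a cell. We show that in general it is neither connected nor a union of cells. We exhibit a polyhedron with 28 faces whose deformation space consists of three disjoint cells, and one with 54 faces for which the component of the hyperbolic structure is not contractible. We then prove that this behaviour is typical. For almost every polyhedron with at most $n$ faces and edge orders at most a fixed $d\ge 6$, the number of components and the total Betti number of the hyperbolic component are exponentially large in $n$.
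\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A \emph{real projective structure} on a closed 3-orbifold $M$ is an atlas modelled on the projective sphere $\mathbb S^3$, with local groups and changes of charts in $SL_\pm(4,\R)$. The isotopy classes of such structures form the \emph{deformation space} $\D(M)$. Through the Klein model, a hyperbolic structure on $M$ gives a point of $\D(M)$, called the \emph{hyperbolic point}. There is at most one such point by Mostow rigidity.

In dimension two, the convex projective structures on a closed hyperbolic surface or orbifold form a cell \cite{Goldman,CG}. In dimension three, most of what is known is local. For instance, Cooper, Long and Thistlethwaite \cite{CLT} found that some, but only a few, of the closed hyperbolic manifolds they examined can be deformed.

We will work with reflection orbifolds. A \emph{hyperbolic Coxeter polyhedron} is a convex polyhedron $P\subset\mathbb H^3$ whose dihedral angles have the form $\pi/m$, with $m\ge 2$ an integer called the \emph{order} of the edge. If $P$ is compact, then silvering its faces gives a closed orbifold $\hat P$. Every projective structure on $\hat P$ is convex and has discrete faithful holonomy \cite{Vinberg,Choi}. We write $e_+$ for the number of edges of order at least 3.

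Choi \cite{Choi} and Choi, Hodgson and Lee \cite{CHL} studied the deformations that keep the fundamental polyhedron fixed. For the full space $\D(\hat P)$, Choi and Lee \cite{CL} showed that the hyperbolic point has a neighbourhood which is a cell of dimension $e_+-3$, provided that $\hat P$ is weakly orderable. The global problem has been solved for the following classes of hyperbolic polyhedra, and each time the answer is a single cell.
\begin{itemize}
\item If $P$ is combinatorially an iterated truncation of a tetrahedron, then $\D(\hat P)\cong\R^{e_+-3}$ (Marquis \cite{Marquis}). For the higher-dimensional truncation polytopes treated by Choi, Lee and Marquis \cite{CLM}, a nonempty deformation space is connected exactly when there is a hyperbolic structure.
\item If $P$ is a cube, then $\D(\hat P)\cong\R^{e_+-3}$ (Seo \cite{Seo}).
\item If $P$ satisfies a criterion of Ko \cite{Ko}, as the right-angled L\"obell polyhedra do, then $\D(\hat P)$ is a point.
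\end{itemize}
It is natural to ask whether $\D(\hat P)$ is always a cell, or at least connected; compare \cite[Question 1.1]{CP}.

\begin{definition}
The \emph{hyperbolic component} $\D_0(\hat P)$ is the connected component of $\D(\hat P)$ that contains the hyperbolic point. A projective structure outside $\D_0(\hat P)$ is \emph{exotic}.
\end{definition}

Ballas, Danciger, Lee and Marquis \cite{BDLM} have announced structures of this kind on certain Dehn fillings of cusped manifolds. To our knowledge, none has been recorded on a Coxeter 3-orbifold. Our first two theorems answer both parts of the question in the negative.

\begin{theorem}\label{thm:three}
There is a compact hyperbolic Coxeter polyhedron $P$, with $28$ faces and edge orders at most $6$, such that $\D(\hat P)$ is homeomorphic to the disjoint union of three copies of $\R^9$.
\end{theorem}

For a space $X$, let $b(X)=\sum_i\dim H_i(X;\F_2)$.

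\begin{theorem}\label{thm:homology}
There is a compact hyperbolic Coxeter polyhedron $P$, with $54$ faces and edge orders at most $6$, such that $b(\D_0(\hat P))\ge 3$. In particular, the hyperbolic component is not contractible.
\end{theorem}

The main result of the paper says that it is the cell that is exceptional.

\begin{theorem}\label{thm:typical}
For each $d\ge 6$ there are constants $c,C>0$ with the following property. Let $n$ be large, and consider the isometry classes of compact hyperbolic Coxeter polyhedra $P$ with at most $n$ faces and edge orders at most $d$. All but a proportion at most $e^{-cn}$ of them satisfy:
\begin{enumerate}
\item the number of connected components of $\D(\hat P)$ lies between $e^{cn}$ and $e^{Cn}$;
\item $b(\D_0(\hat P))\ge e^{cn}$, and $H_i(\D_0(\hat P);\F_2)\ne0$ for some $i\ge cn$.
\end{enumerate}
\end{theorem}

The proofs rest on the following ideas. Polyhedra can be glued along prismatic 3-circuits, and two projective structures fit together precisely when Marquis's invariant $R$ takes the same value on both sides. A cube with nine right angles forces $R=0$. Attaching such cubes to a central cube therefore cuts out a fibre of $R$ in the deformation space of the central cube. Although that space is a cell, the fibre need not be. For one choice of edge orders its equation factors, and the second factor gives the exotic structures of Theorem \ref{thm:three}. For Theorem \ref{thm:homology} we join the three components of this example inside a larger space, in which they form the fixed set of an involution, and apply Smith theory. Finally, these constructions can be inserted near any face with few sides. A counting argument of the type used by Bender, Gao and Richmond \cite{BGR} for planar maps shows that almost every polyhedron contains linearly many copies of them.

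Here is a plan of the paper.

Section \ref{sec:prelim} states the theorems of Andreev and Vinberg in the form that we need.

Section \ref{sec:gluing} deals with gluing. In \S\ref{sub:ports} we recall the invariant $R$, in \S\ref{sub:gluing} we prove a gluing lemma for Cartan matrices, and in \S\ref{sub:pieces} we describe three elementary pieces.

Section \ref{sec:cubes} contains the computations. In \S\ref{sub:first} and \S\ref{sub:second} we study two cubes, and in \S\ref{sub:proof1} and \S\ref{sub:proof2} we deduce Theorems \ref{thm:three} and \ref{thm:homology}.

Section \ref{sec:typical} is devoted to Theorem \ref{thm:typical}. We construct a block in \S\ref{sub:block}, insert it into arbitrary polyhedra in \S\ref{sub:open}, count its copies in \S\ref{sub:count}, and finish the proof in \S\ref{sub:proof3}.

\section{Preliminaries}\label{sec:prelim}

In \S\ref{sub:andreev} we encode Coxeter polyhedra by triangulations, and in \S\ref{sub:vinberg} we encode projective structures by matrices.

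\subsection{Andreev's theorem}\label{sub:andreev}

A \emph{labelled triangulation} is a simplicial triangulation $T$ of the 2-sphere with an integer order $m_{ij}\ge2$ on each edge $ij$. We call its vertices \emph{nodes} and its 2-simplices \emph{triangles}. It is dual to a simple polyhedron whose faces correspond to the nodes; thus an octahedron is dual to a cube. A 3-cycle of $T$ that is not a triangle is dual to a prismatic 3-circuit.

\begin{theorem}[Andreev \cite{Andreev}; see \cite{RHD}]\label{thm:andreev}
A labelled triangulation with at least six nodes is dual to a compact hyperbolic Coxeter polyhedron if and only if the following hold.
\begin{enumerate}
\item[(A1)] The orders $p,q,r$ of each triangle satisfy $1/p+1/q+1/r>1$.
\item[(A2)] The orders of each other $3$-cycle satisfy $1/p+1/q+1/r<1$.
\item[(A3)] Each $4$-cycle without a chord has an edge of order at least $3$.
\end{enumerate}
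The polyhedron is unique up to isometry.
\end{theorem}

The usual statement has prismatic 4-circuits in (A3). This makes no difference, because by (A2) a 4-cycle that has a chord and all orders 2 bounds two triangles. We call $T$ \emph{admissible} if it has at least six nodes and satisfies (A1)--(A3).

\subsection{Vinberg's results}\label{sub:vinberg}

A \emph{Cartan matrix} for $T$ is a real matrix $A=(a_{ij})$, indexed by the nodes, with $a_{ii}=2$ and such that, for $i\neq j$:
\begin{itemize}
\item $a_{ij}=a_{ji}=0$ if $ij$ is an edge of order 2, and $a_{ij},a_{ji}<0$ otherwise;
\item $a_{ij}a_{ji}=4\cos^2(\pi/m_{ij})$ if $ij$ is an edge, and $a_{ij}a_{ji}\ge4$ otherwise.
\end{itemize}
Let $\V(T)$ be the space of Cartan matrices of rank 4, modulo conjugation by positive diagonal matrices. Requiring $a_{ij}=a_{ji}$ along a spanning forest of the graph of nonzero entries identifies $\V(T)$ with a semialgebraic set. A class is \emph{symmetric} if it contains a symmetric matrix.

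A projective structure on $\hat P$ gives reflections $Id-\alpha_i\otimes b_i$ in the faces of a convex polyhedron in $\mathbb S^3$, and hence a Cartan matrix $a_{ij}=\alpha_i(b_j)$.

\begin{theorem}[Vinberg \cite{Vinberg}; Choi--Lee {\cite[\S3]{CL}}]\label{thm:vinberg}
Let $P$ be a compact hyperbolic Coxeter polyhedron dual to $T$. Taking the Cartan matrix is a homeomorphism $\D(\hat P)\to\V(T)$. The hyperbolic point corresponds to the unique symmetric class.
\end{theorem}

\section{Gluing along prismatic 3-circuits}\label{sec:gluing}

The invariant of \S\ref{sub:ports} and the gluing principle of \S\ref{sub:gluing} come from Marquis's work on truncation polyhedra \cite{Marquis}. We need them for other polyhedra, so we include proofs in terms of matrices.

\subsection{Ports}\label{sub:ports}

A \emph{port} is a 3-cycle whose orders are all at least 3 and not all equal to 3. For an oriented port $\Delta=(i,j,k)$, put
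\[
R_\Delta=\log\frac{a_{ij}a_{jk}a_{ki}}{a_{ji}a_{kj}a_{ik}} .
\]
This number determines the $3\times3$ block $A_\Delta$ up to diagonal conjugation. If $c_1,c_2,c_3\ge 1$ are the three values of $4\cos^2(\pi/m)$, then
\[
\det A_\Delta=8-2(c_1+c_2+c_3)-2\sqrt{c_1c_2c_3}\,\cosh(R_\Delta/2)<0 .
\]
All cofactors of $A_\Delta$ are positive, so all entries of $A_\Delta^{-1}$ are negative. Let $S$ be the Schur complement of $A_\Delta$ in $A$, with entries $S_{ll'}=a_{ll'}-A_{l\Delta}A_\Delta^{-1}A_{\Delta l'}$. Then
\begin{equation}\label{eq:schur}
\operatorname{rank}A=3+\operatorname{rank}S,\qquad A_{l\Delta}A_\Delta^{-1}A_{\Delta l'}\le0,\qquad S_{ll}\ge2 .
\end{equation}

Suppose that every triangle of $T$ is a port. The numbers $\log(a_{ij}/a_{ji})$ form a 1-cochain on the sphere with coboundary $R$, and diagonal conjugation changes this cochain by an exact one. Hence the values of $R$ on the coherently oriented triangles sum to zero. They are otherwise unconstrained by the conditions on the edges, and they determine the entries on the edges up to conjugation.

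The next lemma is a special case of Vinberg's theory; see also \cite[Lemma 3.1]{Seo}.

\begin{lemma}\label{lem:shape}
Let $\Delta$ be a port of $T$, and assume that no node is joined to all three nodes of $\Delta$ by edges of order $2$. If $A$ is a Cartan matrix of rank $4$, then its rows span a cone over a convex $3$-polytope with boundary complex $T$.
\end{lemma}

\begin{proof}
Each column vector $y$ defines a linear functional on the row space, with value $(Ay)_l$ on row $l$. Take $y$ supported on $\Delta$ with $A_\Delta y=-(1,1,1)^T$. Its entries on $\Delta$ are positive, so this functional is negative on every row. Thus the rows span a cone over a 3-polytope.

The $i$th coordinate is positive on row $i$ only, so every row gives a vertex. If $ij$ is an edge of $T$, the corresponding $2\times2$ block has a non-negative inverse. Hence some functional is positive on rows $i$ and $j$ and on no others. The vertices of a polytope lying in an open half-space span a connected subgraph, so $ij$ is an edge of the polytope. The graph of $T$ is maximal planar, so it is the whole graph of the polytope, and it determines the faces.
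\end{proof}

\subsection{The gluing lemma}\label{sub:gluing}

Let $T_1$ and $T_2$ satisfy (A2), and suppose that each has a triangle that is a port, with the same orders. Identify these two triangles, call the result $\Delta$, and remove its interior. We obtain a labelled triangulation $T=T_1\cup_\Delta T_2$. Every 3-cycle and every chordless 4-cycle of $T$ lies in $T_1$ or in $T_2$. So $T$ satisfies (A2), and it satisfies (A3) if both $T_i$ do.

A \emph{plug} is a tetrahedron in which one triangle is a port and the other three edges have order 2. By (A2), the port $\Delta$ of $T_i$ satisfies the hypothesis of Lemma \ref{lem:shape} unless $T_i$ is a plug.

\begin{lemma}\label{lem:glue}
Assume that $T_1$ is not a plug. Restriction of matrices defines a map
\[
\V(T)\longrightarrow\{(A_1,A_2)\in\V(T_1)\times\V(T_2):R_\Delta(A_1)=R_\Delta(A_2)\}.
\]
It is a homeomorphism if $T_2$ is a plug, and a trivial bundle with fibre $\R$ otherwise. Every pair of symmetric classes is the image of a symmetric class.
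\end{lemma}

\begin{proof}
By \eqref{eq:schur}, a Cartan matrix has rank 4 if and only if $S=fg^T$ for some vectors $f,g$, and then $f_lg_l\ge2$ for all $l$. In particular, the two restrictions of a matrix of rank 4 again have rank 4. The number $f_l$ is the value on row $l$ of a functional that vanishes on the rows in $\Delta$.

Let $(A_1,A_2)$ lie in the target. Normalize both matrices so that $a_{ij}=a_{ji}$ on two chosen edges of $\Delta$, and on one chosen pair of nonzero entries joining each other node to $\Delta$. (For the fourth node of a plug there is nothing to normalize.) Then $A_1$ and $A_2$ agree on $\Delta$. Write their Schur complements as $f_ig_i^T$ with $|f_i|=|g_i|$. Since $\Delta$ is a triangle of $T_i$, Lemma \ref{lem:shape} lets us take $f_i$ and $g_i$ positive; for a plug this is clear. The matrices of rank 4 that extend $A_1$ and $A_2$ are those with
\[
S=\begin{pmatrix}f_1\\-\tau f_2\end{pmatrix}\begin{pmatrix}g_1\\-\tau^{-1}g_2\end{pmatrix}^{T},\qquad\tau\ne0 .
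\]

If $\tau>0$, then \eqref{eq:schur} shows that the new entries are negative and satisfy $a_{ll'}a_{l'l}\ge S_{ll}S_{l'l'}\ge4$. So the extension is a Cartan matrix for $T$. If $\tau<0$, it is not. Indeed, when $T_2$ is a plug the new entries are positive. Otherwise $f$ has constant sign, so $\Delta$ would span a face of the cone, contrary to Lemma \ref{lem:shape}.

When $T_2$ is a plug, conjugation at its fourth node rescales $\tau$. In the other case the normalization is complete, and $\log\tau$ is a global fibre coordinate. If $A_1$ and $A_2$ are symmetric, so is the extension with $\tau=1$.
\end{proof}

\subsection{Three elementary pieces}\label{sub:pieces}

For a plug, \eqref{eq:schur} shows that every Cartan matrix has rank 4. So $R$ identifies its space $\V$ with $\R$, and attaching a plug imposes no condition.

The \emph{junction} $J$ is the tetrahedron with nodes $1,2,3,4$, where $m_{13}=m_{23}=6$ and the other orders are 5. All its triangles are ports. Again the rank is automatically 4. Hence the four values of $R$ identify $\V(J)$ with the hyperplane of $\R^4$ on which their sum vanishes.

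A \emph{cap} is an octahedron in which one triangle $\Delta$ is a port and the other nine edges have order 2. It satisfies (A2) and (A3), and its other seven triangles satisfy (A1). That its space $\V$ is a point is a case of Seo's theorem \cite{Seo}. We also need the value of $R$.

\begin{lemma}\label{lem:cap}
For a cap, $\V$ consists of one symmetric class. In particular $R_\Delta=0$.
\end{lemma}

\begin{proof}
Let $\Delta=(1,2,3)$, and let $i'$ be the node opposite to $i$. The block indexed by $1',2',3'$ is twice the identity. So the rank is 4 if and only if $A_\Delta-\frac12\operatorname{diag}(a_{ii'}a_{i'i})$ has rank one. The two cyclic products of a $3\times3$ matrix of rank one are equal, so $R_\Delta=0$, and we may take $A_\Delta$ symmetric. The rank condition then reads
\[
a_{ii'}a_{i'i}=4-2a_{ij}a_{ik}/a_{jk},\qquad\{i,j,k\}=\{1,2,3\},
\]
and the right side exceeds 4. Conjugating at the nodes $i'$ gives $a_{ii'}=a_{i'i}$.
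\end{proof}

Thus attaching a cap to a triangle has the effect of imposing $R=0$ there and multiplying the resulting space by $\R$.

\section{Two cubes}\label{sec:cubes}

In \S\ref{sub:first} we find a cube for which the locus $R=0$ is disconnected. In \S\ref{sub:second} we find a cube with an involution that has a single fixed point on the relevant locus. Throughout, $\phi=2\cos(\pi/5)$.

\subsection{The first cube}\label{sub:first}

Let $G$ be the octahedron with equator $1,2,3,4$, poles $5,6$, and orders
\[
m_{12}=5,\quad m_{34}=4,\quad m_{23}=m_{14}=3,\quad m_{1j}=m_{2j}=6,\quad m_{3j}=m_{4j}=5\quad(j=5,6).
\]
All eight triangles are ports. Let $\G\subset\V(G)$ be the set where $R$ vanishes on the six triangles that do not contain the edge $12$. Each class in $\G$ has a unique representative with $a_{ij}=a_{ji}$ on every edge except $12$. On the two remaining triangles the invariant is, up to sign, the function $R=\log(a_{12}/a_{21})$. Let $\G_0\subset\G$ be its zero set.

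\begin{proposition}\label{prop:first}
The space $\G_0$ has three components, each homeomorphic to $\R^2$, and it contains a symmetric class. The three components lie in one path component of $\G$.
\end{proposition}

\begin{proof}
\emph{Step 1: eliminating the poles.} Put $a=-a_{56}$ and $a'=-a_{65}$. If $aa'=4$, then a positive combination of the last two coordinates vanishes on rows $5,6$ and is negative on the other rows. This would make $56$ an edge, contrary to Lemma \ref{lem:shape}. So $aa'>4$, and
\[
t=\frac{4+a+a'}{aa'-4}\in(0,\infty)\quad\text{and}\quad\log(a/a')\in\R
\]
are coordinates for the pair $(a,a')$. The second of these will be unconstrained. It contributes a factor $\R$, which we suppress until the end of Step 3.

Divide rows and columns $1,2$ by $\sqrt3$, and rows and columns $3,4$ by $\phi$. The entries joining the poles to the equator become $-1$. The Schur complement of the polar block is then obtained by adding $t$ to every entry of the equatorial block. Set
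\[
\gamma_1=\frac23,\quad\gamma_2=\frac2{\phi^2},\quad\nu_0=\frac1{\sqrt3\,\phi},\quad\nu_1=\frac\phi3,\quad\nu_2=\frac{\sqrt2}{\phi^2}.
\]
To five places these are $0.66667$, $0.76393$, $0.35682$, $0.53934$ and $0.54018$. With $\delta_i=t+\gamma_i$, $\lambda=t-\nu_0$ and $\kappa=\nu_2-t$, the Schur complement is
\[
M=\begin{pmatrix}
\delta_1&t-g_+&p&\lambda\\
t-g_-&\delta_1&\lambda&q'\\
p'&\lambda&\delta_2&-\kappa\\
\lambda&q&-\kappa&\delta_2
\end{pmatrix}.
\]
The points of $\G$ correspond to the matrices $M$ of rank 2 that satisfy
\begin{gather}
g_\pm>0,\qquad g_+g_-=\nu_1^2,\label{eq:g}\\
p,p',q,q'<t,\qquad(t-p)(t-p')\ge\gamma_1\gamma_2,\qquad(t-q)(t-q')\ge\gamma_1\gamma_2 .\label{eq:ineq}
\end{gather}
In these terms $R=\log(g_+/g_-)$.

\emph{Step 2: the rank condition.} For all $t>0$ we have
\begin{equation}\label{eq:linear}
\begin{aligned}
\delta_1\delta_2-\lambda^2&=(\gamma_1+\gamma_2+2\nu_0)t+\gamma_1\gamma_2-\nu_0^2>2t,\\
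\delta_2^2-\kappa^2&=(\gamma_2+\nu_2)(2t+\gamma_2-\nu_2)>2t,\\
t\delta_2+\lambda\kappa&=(\gamma_2+\nu_0+\nu_2)t-\nu_0\nu_2<2t .
\end{aligned}
\end{equation}
Define
\[
\sigma=\frac{\lambda\kappa}{\delta_2},\qquad\rho=\frac{\sqrt{(\delta_1\delta_2-\lambda^2)(\delta_2^2-\kappa^2)}}{\delta_2}.
\]
By \eqref{eq:linear}, $\rho>t+\sigma$, and the lower right $2\times2$ block of $M$ is invertible. So $M$ has rank 2 if and only if the Schur complement of that block vanishes. Its diagonal entries vanish when
\[
(p+\sigma)(p'+\sigma)=(q+\sigma)(q'+\sigma)=\rho^2 .
\]
The factors on the left cannot be positive, since $p,p',q,q'<t<\rho-\sigma$. So there are unique $s,z\in\R$ with
\[
p=-\sigma-\rho e^{s+z},\quad p'=-\sigma-\rho e^{-s-z},\quad q=-\sigma-\rho e^{s-z},\quad q'=-\sigma-\rho e^{z-s}.
\]
The $(1,2)$ entry of the Schur complement vanishes when
\[
(t-g_+)(\delta_2^2-\kappa^2)=\delta_2\lambda(p+q)+\kappa(pq+\lambda^2).
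\]
The $(2,1)$ entry gives the same equation for $g_-,p',q'$. On substitution, these two equations become
\begin{equation}\label{eq:main}
g_\pm=u_0-u_2e^{\pm2s}+2u_1e^{\pm s}\cosh z,
\end{equation}
where
\[
u_0=t+\frac{\kappa\lambda^2}{\delta_2^2},\qquad u_1=\frac{\lambda\rho}{\delta_2},\qquad u_2=\frac{\kappa(\delta_1\delta_2-\lambda^2)}{\delta_2^2}.
\]

On the interval $I=[\nu_0,\nu_2]$ we have $\sigma\ge0$. We also have $\delta_1\delta_2-\lambda^2>1.1$ and $1-\kappa^2/\delta_2^2>0.97$, so $\rho>1$. Hence \eqref{eq:ineq} holds for all $s,z$ when $t\in I$.

\emph{Step 3: the locus $R=0$.} By \eqref{eq:main},
\[
g_+-g_-=4\sinh s\,(u_1\cosh z-u_2\cosh s).
\]
So $\G_0$ is the union of the closed subset $H$ where $s=0$ and the closed subset $E$ where $u_1\cosh z=u_2\cosh s$. On both we have $g_\pm=\nu_1$.

On $E$, equation \eqref{eq:main} reduces to $\nu_1=u_0+u_2$, that is, $(\nu_1-t)\delta_2=\kappa\delta_1$. This equation is linear in $t$, with solution
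\[
t_0=\frac{\nu_1\gamma_2-\nu_2\gamma_1}{\nu_2-\nu_1+\gamma_2-\gamma_1}=0.5290\ldots\in I .
\]
At $t_0$ we find $u_1=0.164\ldots$ and $u_2=0.010\ldots$, so $u_1>u_2>0$. Therefore $E$ consists of the two lines
\[
E_\pm:\qquad t=t_0,\quad s=\pm\operatorname{arcosh}\bigl((u_1/u_2)\cosh z\bigr),\quad z\in\R,
\]
and these are disjoint from each other and from $H$.

On $H$, equation \eqref{eq:main} reduces to $2u_1\cosh z=h_0(t)$, where
\[
h_0(t)=\nu_1-t+\kappa\,\frac{\delta_1\delta_2-2\lambda^2}{\delta_2^2}.
\]
For $t\le\nu_0$ we have $u_1\le0<h_0$. For $t\ge\nu_2$ we have $h_0<0<u_1$, because $t-\nu_1>|\kappa|$ and $0\le \lambda<\delta_1<\delta_2$. So there are no solutions in these two ranges.

On $I$ the function $u_1$ increases from 0, since $\lambda/\delta_2$ and $\rho$ both increase. The function $h_0$ is decreasing on $I$: the fraction in its formula is positive and has derivative at most $(\gamma_2-\gamma_1)/\delta_2^2<0.1$, while $0\le\kappa<0.2$. Moreover $h_0(\nu_0)>0>h_0(\nu_2)$. It follows that, as $\cosh z$ runs over $[1,\infty)$, the equation has exactly one solution $t$, which depends continuously on $z$. Thus $H$ is a line. Its point with $z=0$ gives a symmetric matrix if we take $a=a'$. Restoring the factor $\R$ proves the first assertion.

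\emph{Step 4: joining the components.} Let $t\in[\nu_0,t_0]$ and $s\in\R$. As functions of a real variable $h$, the two expressions $u_0-u_2e^{\pm2s}+he^{\pm s}$ are increasing and affine. So there is a unique value $h=h(t,s)$ for which they satisfy \eqref{eq:g}, and it depends continuously on $(t,s)$. Whenever $h(t,s)>2u_1>0$, the equation $2u_1\cosh z=h(t,s)$ has a unique solution $z>0$, and this gives a point of $\G$.

The inequality $g_+>0$ gives $h(t,s)>u_2e^{s}-u_0e^{-s}$. Since $u_2$ is positive on $[\nu_0,t_0]$, we can choose $s_1>0$ such that $h(t,s_1)>2u_1$ on this whole interval. At $t=\nu_0$ we have $u_0=\nu_0<\nu_1$, and so \eqref{eq:g} forces $h(\nu_0,s)>0$ for every $s$. As $u_1$ vanishes at $\nu_0$, there is $t_1\in(\nu_0,t_0)$ such that $h(t_1,s)>2u_1$ for $0\le s\le s_1$. The broken line
\[
(t_1,0)\longrightarrow(t_1,s_1)\longrightarrow(t_0,s_1)
\]
therefore lifts to a path in $\G$. This path starts in $H$. It ends in $E_+$, because uniqueness gives $h(t_0,s)=2u_2\cosh s$. Replacing $s$ by $-s$ gives a path from $H$ to $E_-$.
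\end{proof}

\subsection{The proof of Theorem \ref{thm:three}}\label{sub:proof1}

Attach caps to seven triangles of $G$ and a plug to the eighth. The result $T$ is admissible and has $6+7\cdot3+1=28$ nodes. The caps impose $R=0$ on seven triangles, and hence on all eight. By Theorem \ref{thm:vinberg} and Lemmas \ref{lem:glue} and \ref{lem:cap}, the dual polyhedron $P$ satisfies
\[
\D(\hat P)\cong\V(T)\cong\G_0\times\R^7 .
\]
The theorem now follows from Proposition \ref{prop:first}. \qed

\subsection{The second cube}\label{sub:second}

Let $O$ be the octahedron with all orders 5 and with nodes $1,2,3,1',2',3'$, where $i'$ is opposite to $i$. Let $\Oc\subset\V(O)$ be the set where $R$ vanishes on all triangles other than $(1,2,3)$ and $(1',2',3')$. On $\Oc$ these two triangles have the same invariant, which we write as $R=6\omega$. The antipodal map $i\leftrightarrow i'$ induces an involution $\iota$ of $\Oc$ that preserves $R$.

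\begin{proposition}\label{prop:second}
The involution $\iota$ has exactly one fixed point $o_0$, and this is a symmetric class. The map $R:\Oc\to\R$ has a continuous section, whose value at $0$ is joined to $o_0$ by a path in $R^{-1}(0)$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the permutation matrix with $\Pi_{12}=\Pi_{23}=\Pi_{31}=1$, and put
\[
U=2\,Id-\phi(e^{\omega}\Pi+e^{-\omega}\Pi^{-1}),\qquad V=-\phi(e^{-\omega/2}\Pi+e^{\omega/2}\Pi^{-1}).
\]
Each class in $\Oc$ has a unique representative
\[
A=\begin{pmatrix}U&V-D\\V-D'&U\end{pmatrix}
\]
with $D$ and $D'$ positive diagonal matrices. The involution $\iota$ exchanges $D$ and $D'$.

Suppose that $D=D'$. Exchanging the columns $i$ and $i'$ for all $i$ is then a linear involution of the row space, which exchanges rows $i$ and $i'$. By Lemma \ref{lem:shape}, the rows span a cone over an octahedron, and this involution preserves none of its proper nonzero faces. So the fixed subspace meets the boundary of the cone only at 0. It contains an interior vector, the sum of all the rows, and hence it is a line. The sums of opposite rows lie on this line, so $U+V-D$ has rank one. Comparing its two cyclic products gives $\sinh\omega=\sinh(\omega/2)$. Thus $\omega=0$ and $D=(2+2\phi)Id$. Conversely, these values give a symmetric Cartan matrix of rank 4.

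To construct the section, take $D=a\,Id$ and $D'=a'Id$, and put
\[
k=\cosh(\omega/2),\qquad x=2+\phi\cosh\omega,\qquad y=\sqrt3\,\phi\sinh(\omega/2).
\]
On an eigenvector of $\Pi$ with eigenvalue $e^{2\pi i/3}$, the matrices $U$ and $V$ act by $x-2iky$ and $\phi k+iy$. Hence $A$ has a kernel of dimension at least 2 as soon as
\begin{equation}\label{eq:fourier}
(a-\phi k-iy)(a'-\phi k-iy)=(x-2iky)^2 .
\end{equation}
A solution, continuous in $\omega$, is
\[
a,a'=\phi k+2kx\pm\sqrt{(4k^2-1)(x^2+y^2)}.
\]
It has $a+a'>0$. Using $4k^2=2+2\cosh\omega$ and $4k^2y^2=3\phi^2\sinh^2\omega$, we also get
\[
aa'=x^2-4k^2y^2+y^2+4\phi k^2x+\phi^2k^2>x^2+2\phi x\cosh\omega-3\phi^2\sinh^2\omega>4 .
\]
So $A$ is a Cartan matrix, and its rank is exactly 4 by \eqref{eq:schur}. For $\omega=0$, equation \eqref{eq:fourier} is $(a-\phi)(a'-\phi)=(2+\phi)^2$. The branch $a,a'>\phi$ of this hyperbola lies in $\Oc$, and it contains both our solution and $o_0$.
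\end{proof}

\subsection{The proof of Theorem \ref{thm:homology}}\label{sub:proof2}

Consider the semialgebraic set
\[
X=\{(g,o)\in\G\times\Oc:R(g)=R(o)\}.
\]
Let $g_0\in\G_0$ be the symmetric class found above, and let $X_0$ be the component of $X$ containing $(g_0,o_0)$.

\begin{lemma}\label{lem:smith}
We have $b(X_0)\ge3$.
\end{lemma}

\begin{proof}
Let $\iota$ act on the second factor of $X$. It preserves $X_0$, and its fixed set in $X$ is $\G_0\times\{o_0\}$. Any two points of $\G_0$ are joined by a path in $\G$, by Proposition \ref{prop:first}. By Proposition \ref{prop:second}, this path lifts to $X$, and its two ends can be joined to points with second coordinate $o_0$. So the fixed set lies in $X_0$, and it has three components. For a semialgebraic involution, the Smith--Floyd inequality \cite[Chapter III]{Bredon} states that $b(\text{fixed set})\le b(X_0)$.
\end{proof}

We now realize $X$ by gluing. Attach caps to the six triangles of $G$ and the six triangles of $O$ on which $R$ is required to vanish, and to the triangles $134$ and $234$ of a junction $J$. Glue the triangle $123$ of $J$ to the triangle $125$ of $G$, and the triangle $124$ of $J$ to the triangle $1'2'3'$ of $O$. Finally, attach a plug to the triangle $126$ of $G$. Call the result $Q$. It has 53 nodes and one triangle that is still a port, namely the triangle $123$ of $O$.

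The capped junction forces $R(g)=\pm R(o)$, with a sign that depends on the identifications. Transposition changes the sign of $R$ on $\G$ and fixes $g_0$, so this sign is immaterial. Lemmas \ref{lem:glue} and \ref{lem:cap} give
\begin{equation}\label{eq:Q}
\V(Q)\cong X\times\R^{16},
\end{equation}
and some symmetric class lies over $(g_0,o_0)$. Attaching a plug to the last port gives an admissible triangulation with 54 nodes. For its dual polyhedron, $\D_0(\hat P)\cong X_0\times\R^{16}$. Lemma \ref{lem:smith} completes the proof. \qed

\section{The deformation space of a typical polyhedron}\label{sec:typical}

In \S\ref{sub:block} we combine the two examples into a block whose effect on $\V(T)$ does not depend on the rest of $T$. In \S\ref{sub:open} and \S\ref{sub:count} we show that almost every admissible triangulation contains many copies of it. We fix $d\ge6$ and consider only orders at most $d$.

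\subsection{A block}\label{sub:block}

Start with a junction $J$ and make three attachments:
\begin{itemize}
\item to the triangle $123$, the triangle $125$ of a copy of $G$ whose other seven triangles are capped;
\item to the triangle $124$, the free port of $Q$;
\item to the triangle $234$, a plug.
\end{itemize}
Call the result $B$. Its triangle $134$ is a port with orders $6,5,5$, and all its other triangles satisfy (A1). The only relation in $\V(J)$ is that the four invariants sum to zero, and the plug accepts any value. So Lemma \ref{lem:glue} and \eqref{eq:Q} give, for some $j$,
\begin{equation}\label{eq:B}
\V(B)\cong\R\times\G_0\times X\times\R^{j},
\end{equation}
where the first coordinate is the invariant $R$ of the free port.

A \emph{copy of $B$} in $T$ is a disk in $T$, bounded by a 3-cycle, that is isomorphic with its orders to $B$ minus the interior of the free port. Two 3-cycles in a simplicial sphere cannot cross. So distinct copies have disjoint interiors as soon as $T$ has more than twice as many nodes as $B$. We only consider such $T$.

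\begin{lemma}\label{lem:product}
Let $P$ be dual to an admissible triangulation $T$ that contains $k\ge3$ copies of $B$. Then $\D(\hat P)$ has at least $3^k$ components. Moreover $b(\D_0(\hat P))\ge3^k$, and $H_i(\D_0(\hat P);\F_2)\ne0$ for some $i\ge k$.
\end{lemma}

\begin{proof}
Replace each of the $k$ copies by a triangle. The result $T'$ satisfies (A2) and is not a plug. In \eqref{eq:B} the invariant of the free port is a separate coordinate. Applying Lemma \ref{lem:glue} $k$ times therefore gives
\[
\V(T)\cong\V(T')\times(\G_0\times X)^k\times\R^{k(j+1)} .
\]
This space is nonempty, since it contains the hyperbolic point. The first claim follows from Proposition \ref{prop:first}.

The class $(g_0,o_0)$ is the only symmetric one in $X$, by the uniqueness in Theorem \ref{thm:vinberg} applied to the polyhedron of \S\ref{sub:proof2}. So the hyperbolic component has $X_0^k$ as a direct factor. The space $X_0$ is connected and has $b(X_0)\ge3$, so it has homology in some positive degree. The remaining claims follow from the K\"unneth formula.
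\end{proof}

\subsection{Opening a node}\label{sub:open}

Let $T$ be admissible, and let $v$ be a node of degree $\ell\le6$ with link $c_1,\dots,c_\ell$. Remove $v$, and fill the link with a new disk as follows.
\begin{enumerate}
\item Add a cycle $z_1,y_1,\dots,z_\ell,y_\ell$. Join $z_i$ to $c_i$, and join $y_i$ to $c_i$ and $c_{i+1}$.
\item Add a cycle $w_1,\dots,w_{2\ell}$, joined to the previous cycle by the band of triangles of an antiprism.
\item Add a node $w$ joined to all the $w_i$.
\end{enumerate}
Give the edges of the triangle $ww_1w_2$ the orders $6,5,5$, and give all other new edges order 2. We say that $v$ has been \emph{opened}.

\begin{lemma}\label{lem:open}
After $v$ is opened, {\rm(A2)} and {\rm(A3)} still hold, and {\rm(A1)} holds for every triangle except the port $ww_1w_2$.
\end{lemma}

\begin{proof}
Each new triangle other than the port has two edges of order 2, which gives (A1). Now consider two nodes, at least one of them new. Both new cycles have length at least 6, and a new node has no old neighbours other than one $c_i$ or two consecutive ones. Inspection of the three layers then shows the following. If the two nodes are adjacent, they have exactly two common neighbours. If they are not, they have at most two common neighbours, and when there are two these are adjacent.

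Hence every 3-cycle through a new node is a triangle, and every 4-cycle through a new node has a chord. The cycles of old nodes satisfy (A2) and (A3) because they did so in $T$.
\end{proof}

Gluing $B$ to the new port therefore gives an admissible triangulation. Pairwise non-adjacent nodes can be treated independently in this way. Fix a constant $L$ larger than the number of nodes that are created, or whose stars are changed, by two such insertions.

The operation can be undone with a bounded amount of information. Given the port and the choice of $w$ among its three nodes, the new nodes are those at distance at most 2 from $w$. To recover $T$ we need only the orders of the edges at $v$. So there are at most $K=3d^6$ possibilities.

\subsection{Counting copies}\label{sub:count}

Let $N_n$ be the number of isomorphism classes of admissible triangulations with at most $n$ nodes. By Tutte's enumeration \cite{Tutte}, $N_n$ grows at most exponentially. It grows at least exponentially: on a prism with at least five sides we may give the vertical edges order 2, the top edges order 3, and each bottom edge order 2 or 3.

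\begin{lemma}\label{lem:growth}
The limit $\mu=\lim N_n^{1/n}$ exists, and $1<\mu<\infty$.
\end{lemma}

\begin{proof}
Take two admissible triangulations with at most $m$ and $n$ nodes. Open a node in each, and glue the two ports together. The result is admissible. The original pair can be recovered from it by choosing a 3-cycle and one of its sides, and undoing the two openings. Hence
\[
N_mN_n\le2K^2(m+n+L)^3\,N_{m+n+L}.
\]
So the sequence $\log N_{n-L}$ is superadditive up to an error $O(\log(m+n))$. By the theorem of de Bruijn and Erd\H os \cite{dBE}, such a sequence divided by $n$ has a limit.
\end{proof}

The following argument is adapted from \cite{BGR}.

\begin{proposition}\label{prop:count}
There is $\varepsilon>0$ such that, among the admissible triangulations with at most $n$ nodes, the proportion with fewer than $\lfloor\varepsilon n\rfloor$ copies of $B$ is exponentially small in $n$.
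\end{proposition}

\begin{proof}
By Lemma \ref{lem:growth}, we may disregard the triangulations with fewer than $n/2$ nodes. Put $k=\lfloor\varepsilon n\rfloor$, and let $Z$ be the number of the remaining classes that have fewer than $k$ copies of $B$.

Let $T$ be one of these. Its degrees are at least 3 and have average less than 6, so at least a quarter of its nodes have degree at most 6. Among these we can fix at least $n/56$ that are pairwise non-adjacent. For each set $\Sigma$ of $k$ of the fixed nodes, open the nodes in $\Sigma$ and attach $B$ at each new port. The result $T_\Sigma$ is admissible and has at most $n+Lk$ nodes.

A copy of $B$ in $T_\Sigma$ is either a copy in $T$, or has an interior node that is new or whose star has changed. Since copies have disjoint interiors, $T_\Sigma$ has at most $(L+1)k$ of them. We recover the pair $(T,\Sigma)$ up to isomorphism by choosing $k$ of these copies and undoing the insertions. As $T$ has at most $12n$ automorphisms, we obtain
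\[
Z\binom{\lceil n/56\rceil}{k}\le12n\,N_{n+Lk}\binom{(L+1)k}{k}K^k .
\]
The binomial coefficient on the left is at least $(56\varepsilon)^{-k}$, and the one on the right is at most $2^{(L+1)k}$. By Lemma \ref{lem:growth}, $N_{n+Lk}=N_n\,\mu^{Lk}e^{o(n)}$. Therefore
\[
Z/N_n\le e^{o(n)}\bigl(56\,\varepsilon\,2^{L+1}K\mu^L\bigr)^k .
\]
It remains to choose $\varepsilon$ so small that the quantity in brackets is less than 1.
\end{proof}

\subsection{The proof of Theorem \ref{thm:typical}}\label{sub:proof3}

By Theorem \ref{thm:andreev}, the polyhedra in question correspond to the admissible triangulations, apart from a bounded number with fewer than six faces. Proposition \ref{prop:count} and Lemma \ref{lem:product} give all the lower bounds.

For the upper bound, we use the theorems of Koszul \cite{Koszul} and Benoist \cite{Benoist}. They show that the holonomies of the convex projective structures on $\hat P$ form an open and closed subset of $\operatorname{Hom}(\pi_1(\hat P),SL_\pm(4,\R))$. This subset maps continuously onto $\D(\hat P)$. The representation space is defined by equations of degree at most $2d$ in at most $16n$ real variables. By Milnor's bound \cite{Milnor}, it has at most $2d(4d-1)^{16n-1}$ components. \qed

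\begin{remark}
Our constructions use prismatic 3-circuits and edges of order 6. We do not know whether Theorem \ref{thm:typical} holds for $d=3,4,5$, or whether there are exotic structures on polyhedra without prismatic 3-circuits.
\end{remark}

\end{document}
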